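\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\hol}{\mathcal{O}}

\numberwithin{equation}{section}

\title[Fujita decomposition]{Fujita decomposition via Serre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decomposition theorem of Fujita, Catanese and Kawamata,
using neither curvature nor degenerations of Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof that the direct image of a relative canonical
sheaf is the sum of a unitary flat bundle and a generically ample sheaf.
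Over a curve the result is due to Fujita \cite{F2}, and a detailed proof was given by
Catanese and Dettweiler \cite{CD}.
Catanese and Kawamata \cite{CK} extended it to a base of any dimension.
These proofs compute the degree of a quotient bundle from its curvature, so they have to
control the Hodge metric near the singular fibres.
We apply Serre duality on the total space instead. That space is smooth and compact,
and no analysis of the singular fibres is needed.

Throughout, $f: X \to Y$ is a surjective holomorphic map, $X$ is a compact connected K\"ahler
manifold, and $Y$ is a smooth projective variety of dimension $m \ge 1$.
The fibres $X_y$ need not be connected. We put $n := \dim X - m$ and $V := f_*\omega_{X/Y}$.
We choose a reduced divisor $D$, with arbitrary singularities, such that $f$ is smooth over
$Y^o := Y \setminus D$. The local system $\HH := (R^nf_*\CC)|_{Y^o}$ carries the flat
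hermitian form
\[
h(a,b) := i^{n^2}\int_{X_y} a \wedge \bar b .
\]
Over $Y^o$, the sheaf $V$ is the holomorphic subbundle of $\HH \otimes \hol_{Y^o}$ with fibres
$V_y = H^0(X_y,\Omega^n_{X_y})$. The form $h$ is positive definite on $V_y$, and this is the
{\em natural hermitian metric} of $V$.

Let $\EE$ be a local system on $Y$, and let $\alpha$ be a closed holomorphic $n$-form on $X$
with values in $f^*\EE^{\vee}$. Restriction to the fibres gives a homomorphism of local systems
\[
\iota_{\alpha}: \EE|_{Y^o} \to \HH, \qquad e \mapsto [\alpha(e)|_{X_y}],
\]
whose image lies in $V$. Our first result says that, over a curve, every map from $V$ to
a unitary flat bundle is adjoint to such a homomorphism.

\begin{Thm}[one dimensional base]\label{curve}
Suppose that $Y$ is a curve. Let $\EE$ be a unitary local system on $Y$, with inner product
$(\ ,\ )$, and let $\varphi: V \to \EE \otimes \hol_Y$ be a homomorphism.
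Then there is a closed holomorphic $n$-form $\alpha$ on $X$ with values in $f^*\EE^{\vee}$ such that
\begin{equation}\label{adjoint}
(\varphi(v),e) = h(v,\iota_{\alpha}(e))
\qquad \text{for all } y \in Y^o,\ v \in V_y,\ e \in \EE_y .
\end{equation}
\end{Thm}

The proof is the argument by which Fujita split off the trivial summand of $V$ in \cite{F1},
carried out with unitary coefficients.
Our observation is that, by the theorem of Narasimhan and Seshadri, these coefficients detect
every failure of ampleness. This leads to the decomposition over any base
(Theorems 1 and 2 of \cite{CK}, in the numbering of the arXiv version):

\begin{Thm}[general case]\label{full}
With the notation above, the following hold.

(1) The sheaf $V$ is torsion free and weakly positive.

(1') If $D$ has normal crossings, then $V$ is locally free.
If $D$ and $f^{-1}(D)$ are simple normal crossing divisors and $\HH$ has unipotent local
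monodromies, then $V$ is also nef.

(2) One has $V = U \oplus W$ on the whole of $Y$, the summands being orthogonal for $h$.
The sheaf $U$ is locally free, and the natural metric and its connection make it a unitary flat
bundle on $Y$. The restriction of $W$ to a general curve section of $Y$ is an ample vector bundle.
\end{Thm}

Assertions (1) and (1') are earlier theorems of Fujita \cite{F1}, Kawamata \cite{K1} and
Viehweg \cite[Theorems III and 4.1]{V}; for the K\"ahler setting see also \cite{T} and
\cite[Theorems 1.1 and 1.5]{Fn}. They are quoted here, as they are in \cite{CK}, and we
claim no new proof of them.
The contribution of \cite{CK} is (2), and we prove it without using any of these
positivity or local freeness theorems.

\vskip 1pc

Recall that a vector bundle is {\em nef} if its pull-backs to smooth projective curves have
no quotient of negative degree. {\em Weak positivity} of $V$ means that, for some ample line
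bundle $A$ and some dense Zariski open set, and for every $a>0$, one of the sheaves
$(S^{ab}V)^{\vee\vee} \otimes A^{b}$, $b>0$, is generated on that set by global sections.
Given very ample line bundles $L_1,\dots,L_{m-1}$ on $Y$, a {\em general curve section} is
a curve $\{s_1 = \dots = s_{m-1} = 0\}$, where $(s_j)$ lies in a suitable dense Zariski open
subset of $\prod_j H^0(Y,L_j)$. For $m=1$ it is $Y$ itself.
In \cite{CK} the $L_j$ have sufficiently high degree; here they are arbitrary.
Either summand in (2) may vanish, and we count the zero bundle as ample.

\vskip 1pc

The proof of (2) in \cite{CK} rests on Griffiths' curvature formula, the description of $V$
by the canonical extension on a log resolution, the asymptotics of the Hodge metric, and
the Mehta--Ramanathan theorem.
A second approach, by Iwai \cite{I} for the reflexive hull and by Lombardi and Schnell \cite{LS},
starts from the theory of singular hermitian metrics on direct images (\cite{PaT}, \cite{HPS}).
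The proof in \cite{LS} depends on the Ohsawa--Takegoshi theorem with optimal constant, a flatness
criterion going back to Cao and P\u{a}un, and Flenner's restriction theorem.
That approach also covers pluricanonical sheaves, which ours does not.

We need none of these tools. Besides the Hodge theory of compact K\"ahler manifolds, we use
Hartshorne's ampleness criterion, as the earlier proofs do, together with the
Narasimhan--Seshadri theorem and the Zariski--Lefschetz theorem on fundamental groups.
The summand $U$ is written down at the start, as a local subsystem of $\HH$.
Descriptions of $U$ by flat sections and closed holomorphic forms appear in
\cite{PiT}, \cite{RZ} and \cite{R}, where the decomposition itself is taken as known.

\section{Proof of Theorem~\ref{curve}}

Let $\LL$ be a unitary local system on a compact K\"ahler manifold $Z$.
The K\"ahler identities are local, so they hold for forms with values in $\LL$ and give the
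usual Hodge decomposition
\[
H^k(Z,\LL) = \bigoplus_{p+q=k} H^{p,q}(Z,\LL), \qquad
H^{p,q}(Z,\LL) \cong H^q(Z,\Omega^p_Z \otimes \LL).
\]
Here $H^{p,q}$ consists of the classes of closed forms of type $(p,q)$, so the decomposition is
compatible with restriction to compact complex submanifolds.
Since $\overline{\LL} \cong \LL^{\vee}$, conjugation exchanges $H^{p,q}(Z,\LL)$ and
$H^{q,p}(Z,\LL^{\vee})$.

Now let $Y$ be a curve, so that the torsion free sheaf $V$ is locally free, and put
$E := \EE \otimes \hol_Y$. The Leray spectral sequence gives an injection
\[
H^1(Y,\omega_Y \otimes V \otimes E^{\vee}) \hookrightarrow H^1(X,\omega_X \otimes f^*E^{\vee}).
\]
In Dolbeault cohomology it takes a $(1,1)$-form $\eta$ with values in $V \otimes E^{\vee}$
to $f^*\eta$, regarded as an $(n+1,1)$-form with values in $f^*E^{\vee}$ by means of the
evaluation map $f^*(\omega_Y \otimes V) \to \omega_X$.

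Extend the linear form $[\eta] \mapsto \int_Y \langle \varphi,\eta \rangle$ from the first
space to the second. By Serre duality on $X$, the extension is given by a class in
$H^n(X,f^*E) \cong H^{0,n}(X,f^*\EE)$.
By Hodge symmetry, this class is represented by $i^{n^2}\bar\alpha$ for a closed holomorphic
$n$-form $\alpha$ with values in $f^*\EE^{\vee}$. Thus
\[
\int_Y \langle \varphi,\eta \rangle = i^{n^2}\int_X f^*\eta \wedge \bar\alpha
\]
for every smooth $\eta$; note that $\bar\partial\eta = 0$ is automatic on a curve.

Let $v$ be a holomorphic section of $V$ and $e$ a section of $\EE$ on a disc in $Y^o$, and
let $\tau$ be a $(1,1)$-form with compact support in this disc.
For $\eta = \tau \otimes v \otimes (\,\cdot\,,e)$, Fubini's theorem turns the equality above into
\[
\int_Y (\varphi(v),e)\,\tau = \int_Y h(v,\iota_{\alpha}(e))\,\tau .
\]
Since $\tau$ is arbitrary, (\ref{adjoint}) follows. \qed

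\section{Proof of Theorem~\ref{full}}

We use two classical facts about vector bundles on a smooth complex projective curve.
A bundle is ample if and only if all its nonzero quotient bundles have positive degree
(Hartshorne \cite[Theorem 2.4]{H}).
A stable bundle of degree $0$ is of the form $\EE \otimes \hol$ for an irreducible unitary local
system $\EE$ (Narasimhan--Seshadri \cite{NS}; see \cite{Do} for a proof in every genus).
The following lemma combines them; compare the minimal rank argument in \cite[Lemma 2.3]{PS}.

\begin{Lem}\label{test}
If a vector bundle $F$ on a smooth projective curve $C$ is not ample, then there are an irreducible
unitary local system $\EE$ on $C$ and a nonzero homomorphism $F \to \EE \otimes \hol_C$.
\end{Lem}

\begin{proof}
Among the nonzero quotient bundles of $F$ of degree $\le 0$, choose one, $Q$, of least rank.
For a point $P \in C$, the inverse image in $Q(P)$ of a line in $Q(P)/Q$ has degree $\deg Q + 1$.
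Applying this operation $-\deg Q$ times, we embed $Q$ in a bundle $E$ of the same rank and of
degree $0$.

Let $E'$ be a nonzero quotient bundle of $E$ of smaller rank. The image of $F$ in $E'$ has the
same rank as $E'$, and it has positive degree by the choice of $Q$. Hence $\deg E' > 0$.
So $E$ is stable, and it has the required form.
\end{proof}

We now prove (2), in four steps.

\vskip 1pc

{\em Step 1: the splitting.}
Consider the local subsystems of $\HH$ which lie in $V$ and whose monodromy factors through
the quotient $\pi_1(Y)$ of $\pi_1(Y^o)$.
Their sum has the same two properties, so it extends to a local system $\UU$ on $Y$.
It is unitary, because $h$ is flat and is positive definite on $V$.
Set $U := \UU \otimes \hol_Y$.

To split off $U$ we use the well known description of $V$ by square integrability
(cf.\ \cite{K2}, \cite{HPS}).
Let $B \subset Y$ be a coordinate ball, and put $dt := dt_1 \wedge \dots \wedge dt_m$.
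A section $v$ of $V$ on $B \setminus D$ is the same as a holomorphic form
$\sigma = v \otimes f^*dt$ of top degree on $f^{-1}(B \setminus D)$. For compact $K \subset B$,
Fubini's theorem gives
\begin{equation}\label{fubini}
\int_{f^{-1}(K \setminus D)} |\sigma \wedge \bar\sigma|
= \int_{K \setminus D} h(v,v)\,|dt \wedge d\bar t\,| .
\end{equation}
Recall that a holomorphic function on the complement of a divisor extends across the divisor
if it is locally square integrable there.

Let $u_1,\dots,u_r$ be an orthonormal basis of $\UU(B)$. Since $h(u_j,u_j)=1$, the integrals
(\ref{fubini}) are finite for $v=u_j$. So $u_j$ extends to a section of $V$ on $B$, and we obtain
a homomorphism $U \to V$ on $Y$.

Conversely, let $v$ be a section of $V$ on $B$. The function $h(v,u_j)$ is holomorphic on
$B \setminus D$, because $h$ and $u_j$ are flat. We have $|h(v,u_j)|^2 \le h(v,v)$, and the
integrals (\ref{fubini}) are finite because $f$ is proper. So $h(v,u_j)$ extends to $B$.
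The formula
\[
p(v) := \sum_j h(v,u_j)\,u_j
\]
does not depend on the orthonormal basis, and it defines a left inverse $p: V \to U$ of $U \to V$.
With $W := \ker p$ we get the orthogonal decomposition $V = U \oplus W$.
The frames $(u_j)$ are holomorphic and orthonormal, so the natural connection on $U$ is the
flat connection of $\UU$. It remains to prove that $W$ is ample on a general curve section.

\vskip 1pc

{\em Step 2: choice of a curve.}
Being torsion free, $W$ is locally free outside a set of codimension at least $2$.
Ampleness is a Zariski open condition in proper families \cite[Theorem 1.2.17]{L}.
It is therefore enough to find one smooth curve section $C$ which avoids this set and on which
$W$ is ample.

Choose the sections $s_j \in H^0(Y,L_j)$ one after the other, each of them general. Let $C$ be
their common zero locus, and put $C^o := C \setminus D$ and $X_C := f^{-1}(C)$.
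Then $C$ avoids the set above, and:

\begin{enumerate}
\item[(a)] $C$ and $X_C$ are connected manifolds, cut out transversally by the $s_j$ and by the
$f^*s_j$ respectively, and $C$ meets $D$ transversally in smooth points of $D$;
\item[(b)] the map $\pi_1(C^o) \to \pi_1(Y^o)$ is surjective;
\item[(c)] restriction gives an isomorphism $V|_C \cong f_*\omega_{X_C/C}$.
\end{enumerate}

Property (a) is Bertini's theorem; for the connectedness of $X_C$, apply it to the Stein
factorization of $f$.
Property (b) follows from the Zariski--Lefschetz theorem: the fundamental group of a general
hyperplane section of a smooth connected quasi-projective variety of dimension $\ge 2$ maps onto
that of the variety \cite[Theorem 1.1]{FL}.
Property (c) is standard (cf.\ \cite{LS}). For a general $S \in |L_1|$, adjunction gives an
exact sequence
\[
V(-S) \to V \to f_*\omega_{f^{-1}(S)/S} \to (R^1f_*\omega_{X/Y})(-S) \to R^1f_*\omega_{X/Y}.
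\]
The last arrow is injective, since $S$ contains no associated point of the coherent sheaf
$R^1f_*\omega_{X/Y}$. Hence $V|_S \cong f_*\omega_{f^{-1}(S)/S}$, and we continue on $S$.

\vskip 1pc

{\em Step 3: a local subsystem of $\HH$.}
Suppose that $W|_C$ is not ample. Lemma~\ref{test} gives an irreducible unitary local system $\EE$
on $C$ and a homomorphism $\varphi: V|_C \to \EE \otimes \hol_C$ which is nonzero on the summand
$W|_C$. By (c), we can apply Theorem~\ref{curve} to $X_C \to C$. We obtain a form $\alpha$ on $X_C$
such that $\iota_{\alpha}: \EE|_{C^o} \to \HH|_{C^o}$ is adjoint to $\varphi$.
In particular $\iota_{\alpha}$ is nonzero, hence injective.

Fix $y_0 \in C^o$, and use $\iota_{\alpha}$ to regard $\EE_{y_0}$ as a subspace of $\HH_{y_0}$.
It is invariant under $\pi_1(C^o)$. By (b) it is invariant under $\pi_1(Y^o)$, which acts through
the same group of unitary transformations.
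The kernel of $\pi_1(Y^o) \to \pi_1(Y)$ is normally generated by small loops, one around each
component of $D$. Every component meets $C$, so by (a) these loops can be taken to be small loops in
$C$ around points of $C \cap D$. They act trivially on $\EE_{y_0}$, since $\EE$ is defined on all
of $C$.

Therefore $\EE$ extends to a unitary local system on $Y$, which we again call $\EE$, and
$\iota_{\alpha}$ extends to a homomorphism $\iota: \EE|_{Y^o} \to \HH$.

\vskip 1pc

{\em Step 4: moving the curve.}
We claim that the image of $\iota$ lies in $V$ over all of $Y^o$.
This is an instance of the theorem of the fixed part. We prove it directly, following Deligne's
idea \cite[\S 4.1]{De} of taking the Hodge components of a class on a compact total space.

Choose $y_1 \in C^o \setminus \{y_0\}$, and sections $r_j \in H^0(Y,L_j)$ which vanish at $y_0$
but not at $y_1$. For $y$ in a small ball $B \subset Y^o$ around $y_1$, the equations
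\[
s_j - \frac{s_j(y)}{r_j(y)}\, r_j = 0 \qquad (1 \le j \le m-1)
\]
define a curve $C_y$ through $y_0$ and $y$, and $C_{y_1} = C$.
By (a), if $B$ is small enough, the $C_y$ are smooth and connected, and
\[
\mathcal{X} := \{(x,y) \in X \times B \mid f(x) \in C_y\} \to B
\]
is a proper submersion. By Ehresmann's theorem, the inclusion of the fibre $X_C$ in $\mathcal{X}$ is a
homotopy equivalence. So $[\alpha]$ extends to a class on $\mathcal{X}$ with coefficients in the
pull-back of $\EE^{\vee}$ under $(x,y) \mapsto f(x)$. Let
$a_y \in H^n(f^{-1}(C_y),f^*\EE^{\vee})$ be its restriction to the fibre over $y$.

Since $\mathcal{X}$ contains $X_{y_0} \times B$, the restriction of $a_y$ to $X_{y_0}$ is
independent of $y$. It therefore equals $[\alpha|_{X_{y_0}}]$, which has type $(n,0)$.
Restriction respects Hodge types, so the $(n,0)$-component of $a_y$ also restricts to
$[\alpha|_{X_{y_0}}]$. This component is a closed holomorphic form $\alpha_y$ on the compact K\"ahler
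manifold $f^{-1}(C_y)$.
Now $\iota_{\alpha_y}$ and $\iota$ are homomorphisms of local systems on the connected curve
$C_y \setminus D$, and they agree at $y_0$. Hence they agree at $y$, and
$\iota(\EE_y) \subset V_y$.

Thus the holomorphic bundle map
$\EE \otimes \hol_{Y^o} \to (\HH \otimes \hol_{Y^o})/V|_{Y^o}$ induced by $\iota$ vanishes on $B$.
It then vanishes on $Y^o$, which proves the claim.

By the definition of $\UU$, the image of $\iota$ is contained in $\UU$, so it is orthogonal to $W$.
Formula (\ref{adjoint}) now shows that $\varphi$ vanishes on $W|_{C^o}$, hence on $W|_C$.
This contradicts the choice of $\varphi$. Therefore $W|_C$ is ample. \qed

\begin{thebibliography}{99}

\bibitem{CD} F. Catanese, M. Dettweiler,
{\em Answer to a question by Fujita on variation of Hodge structures},
Adv. Stud. Pure Math. {\bf 74} (2017), 73--102.

\bibitem{CK} F. Catanese, Y. Kawamata,
{\em Fujita decomposition over higher dimensional base},
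Eur. J. Math. {\bf 5} (2019), 720--728; arXiv:1709.08065.

\bibitem{De} P. Deligne,
{\em Th\'eorie de Hodge, II},
Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{Do} S. K. Donaldson,
{\em A new proof of a theorem of Narasimhan and Seshadri},
J. Differential Geom. {\bf 18} (1983), 269--277.

\bibitem{Fn} O. Fujino,
{\em Notes on the weak positivity theorems},
Adv. Stud. Pure Math. {\bf 75} (2017), 73--118; arXiv:1406.1834.

\bibitem{F1} T. Fujita,
{\em On K\"ahler fiber spaces over curves},
J. Math. Soc. Japan {\bf 30} (1978), 779--794.

\bibitem{F2} T. Fujita,
{\em The sheaf of relative canonical forms of a K\"ahler fiber space over a curve},
Proc. Japan Acad. Ser. A Math. Sci. {\bf 54} (1978), 183--184.

\bibitem{FL} W. Fulton, R. Lazarsfeld,
{\em Connectivity and its applications in algebraic geometry},
Lecture Notes in Math. {\bf 862}, Springer, 1981, 26--92.

\bibitem{HPS} C. Hacon, M. Popa, C. Schnell,
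{\em Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un},
Contemp. Math. {\bf 712} (2018), 143--195.

\bibitem{H} R. Hartshorne,
{\em Ample vector bundles on curves},
Nagoya Math. J. {\bf 43} (1971), 73--89.

\bibitem{I} M. Iwai,
{\em Almost nef regular foliations and Fujita's decomposition of reflexive sheaves},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 23} (2022), 719--743.

\bibitem{K1} Y. Kawamata,
{\em Characterization of abelian varieties},
Compositio Math. {\bf 43} (1981), 253--276.

\bibitem{K2} Y. Kawamata,
{\em Kodaira dimension of algebraic fiber spaces over curves},
Invent. Math. {\bf 66} (1982), 57--71.

\bibitem{L} R. Lazarsfeld,
{\em Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{LS} L. Lombardi, C. Schnell,
{\em Singular hermitian metrics and the decomposition theorem of Catanese, Fujita, and Kawamata},
arXiv:2210.01087.

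\bibitem{NS} M. S. Narasimhan, C. S. Seshadri,
{\em Stable and unitary vector bundles on a compact Riemann surface},
Ann. of Math. (2) {\bf 82} (1965), 540--567.

\bibitem{PaT} M. P\u{a}un, S. Takayama,
{\em Positivity of twisted relative pluricanonical bundles and their direct images},
J. Algebraic Geom. {\bf 27} (2018), 211--272.

\bibitem{PS} T. Peternell, A. J. Sommese,
{\em Ample vector bundles and branched coverings},
arXiv:math/9907081.

\bibitem{PiT} G. P. Pirola, S. Torelli,
{\em Massey products and Fujita decompositions on fibrations of curves},
arXiv:1710.02828.

\bibitem{R} L. Rizzi,
{\em Massey products and Fujita decomposition over higher dimensional base},
arXiv:2210.09462.

\bibitem{RZ} L. Rizzi, F. Zucconi,
{\em Fujita decomposition and Massey product for fibered varieties},
arXiv:2007.01473.

\bibitem{T} K. Takegoshi,
{\em Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by
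proper K\"ahler morphisms},
Math. Ann. {\bf 303} (1995), 389--416.

\bibitem{V} E. Viehweg,
{\em Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces},
Adv. Stud. Pure Math. {\bf 1} (1983), 329--353.

\end{thebibliography}

\end{document}
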